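\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Ground-state concentration and overlap fluctuations of exact order $T$ in the quantum Sherrington-Kirkpatrick spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the order parameter distribution of the Sherrington-Kirkpatrick model in a transverse field $\Gamma$ narrows as the temperature $T$ is lowered. For every size $N$, we prove that the thermal variance of the squared replica overlap has disorder average at most $3.2\,T+5.1\sqrt{\Gamma/N}$. In the ground state of a large sample, the absolute overlap therefore has a single sharp peak. We prove a matching lower bound throughout the spin glass phase. For a set of sizes of positive density, a fraction at least $cT$ of the samples has variance at least $c$. The constant $c>0$ depends only on a lower bound for the spin glass order parameter and an upper bound for $\Gamma$. Thus the conjectured single-peaked (``ergodic'') spin glass exists at $T=0$ and at no positive temperature, and the departure from it is linear in $T$. We also show that changing the couplings by a relative amount of order $N^{-1/2}$ rearranges the state macroscopically, uniformly as $T\to0$. All results concern the model itself, with no added perturbation and no self-overlap correction.
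\end{abstract}
\maketitle

\section{Introduction}

In the glass phase of the classical Sherrington-Kirkpatrick (SK) model \cite{SK}, the overlap $q$ of two replicas remains broadly distributed in the thermodynamic limit \cite{Parisi}. This is the equilibrium signature of nonergodicity. Parisi's free energy was confirmed by Guerra and Talagrand \cite{Guerra,Tal06}. The structure of the Parisi measure and the convergence of the overlap distribution to it were established recently \cite{Lopatto,AL}. For classical long-range models, the thermal variance of $|q|$ has been shown to be of order $T$ at low temperature \cite{LR}.

A transverse field allows tunneling between valleys, and Ray, Chakrabarti and Chakrabarti conjectured that it restores replica symmetry \cite{RCC}. Mukherjee, Rajak and Chakrabarti \cite{MRC} gave numerical evidence for a region of the glass phase, containing $T=0$ and a range of positive temperatures, in which the distribution of $|q|$ shrinks to one peak. They called this region ergodic and asked whether it survives as $N\to\infty$. Replica calculations suggest that it does not \cite{GL,Young,KZL}. The Landau theory of Read, Sachdev and Ye predicts replica symmetry breaking that disappears as $T\to0$ \cite{RSY}.

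The rigorous results on the quantum model concern the free energy and the mean of $q^2$. The limiting free energy exists \cite{Crawford} and obeys an infinite-dimensional Parisi formula \cite{AB,MW24}. The mean of $q^2$ vanishes for $T>1$ \cite{LRRS} and for large $\Gamma$ \cite{MW26b}, and the glass transition has been located in a self-overlap-corrected variant \cite{MW26a}. The work closest to ours is that of Leschke, Manai, Ruder and Warzel \cite{LMRW}, who proved that the mean of $q^2$ is positive for small $T$ and $\Gamma$. A positive mean is compatible with a single peak in $|q|$, and these authors state that their result leaves the scenario of Refs.~\cite{RCC,MRC} open. At fixed $\Gamma>0$, their lower bound also tends to zero with $T$.

Here we bound the fluctuations of the overlap from both sides. They are of order $T$ in the whole glass phase (Sec.~\ref{sec:T}), and they vanish in the ground state (Sec.~\ref{sec:0}). Competing states nevertheless remain present as $T\to0$ (Sec.~\ref{sec:chaos}). The upper bound uses the two tools of Ref.~\cite{LMRW}, Gaussian integration by parts and the Falk-Bruch inequality. Most of the paper is devoted to the lower bound, where the difficulty is to keep the constants independent of $T$. Its proof needs neither the Parisi formula nor concentration of the self-overlap.

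\section{Model}

We consider
\begin{equation}
H=-\sum_{i<j}J_{ij}\sigma^z_i\sigma^z_j-\Gamma\sum_{i=1}^N\sigma_i^x,\qquad J=\frac{g+g^{\mathsf T}}{\sqrt{2N}},
\end{equation}
where $g$ is an $N\times N$ matrix of independent standard Gaussians, $\Gamma\ge0$ and $\beta=1/T$. Disorder averages and probabilities are written $\E$ and $\PP$. The operator norm $\|J\|$ tends to $2$ in every $L^p$, and its exponential moments are bounded in $N$.

Measure all $\sigma_i^z$ in two independent copies of the Gibbs state of one sample, with outcomes $s_i,s_i'$. The overlap and the thermal variance of its square are
\begin{equation}
q=\frac1N\sum_is_is_i',\qquad D_N=\av{q^4}-\av{q^2}^2 .
\end{equation}
Squaring removes the trivial fluctuation due to the global spin flip. By $T=0$ we mean the limit $T\to0$ at fixed $N$.

We use the continuous-time limit of the Suzuki-Trotter representation \cite{LRRS}. Let $\nu$ be the law of a path $\ep:[0,1]\to\{\pm1\}$ that has a uniform initial sign and flips at the points of a Poisson process of rate $\beta\Gamma$, conditioned to have an even number of points. Put $\bar\ep=\int_0^1\ep(t)dt$. For a configuration $\sigma$ of $N$ paths, and a second one marked by a prime, put
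\[
x(t)=\frac{\sigma(t)}{\sqrt N},\quad v=\int_0^1x(t)\,dt,\quad Q(s,t)=x(s)\cdot x(t),\quad R(s,t)=x(s)\cdot x'(t).
\]
For functions and kernels, $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ product and norm. A number added to a kernel stands for a constant kernel. The path Gibbs measure is
\[
G(d\sigma)=Z_N^{-1}e^{\beta\cE_g(\sigma)}\nu^{\otimes N}(d\sigma),\qquad
\cE_g=\sqrt{N/2}\int_0^1x^{\mathsf T}g\,x\,dt .
\]
We have $|\cE_g|\le N\|J\|/2$ and $\E\,\cE_g(\sigma)\cE_g(\sigma')=N\|R\|^2/2$. Brackets denote averages over independent samples from $G$, under which each $R(s,t)$ has the law of $q$. We use the known fact \cite{Crawford,AB} that the limit
\[
f=\lim_{N\to\infty}\frac TN\,\E\log Z_N
\]
exists. Sudakov-Fernique comparison with a linear Gaussian field gives $\E\max\cE_g\le N\sqrt{2/\pi}<0.8N$. Together with Jensen's inequality this shows $0\le f\le1$. The symbol $o(1)$ and the words ``large $N$'' always refer to $N\to\infty$ with all other parameters fixed.

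For an observable $A$ diagonal in the $z$ basis, let $\Var_D(A)$ be its Duhamel variance, which is the variance of $\int_0^1A(\sigma(t))dt$ under $G$. If $\nabla_iA$ is the change of $A$ when spin $i$ is flipped, then
\[
\mathcal C(A):=\av{[A,[H,A]]}=\Gamma\sum_i\av{(\nabla_iA)^2\sigma_i^x}\le\Gamma\sum_i\max(\nabla_iA)^2 .
\]
We need the standard inequalities \cite{FB,DLS}
\begin{equation}\label{FB}
\Var(A)-\Var_D(A)\le\min\Big\{\tfrac1{12}\beta\,\mathcal C(A),\ \tfrac12\sqrt{\beta\,\mathcal C(A)\Var_D(A)}\Big\}.
\end{equation}
In the energy basis, $\Var$, $\Var_D$ and $\beta\mathcal C/4$ are the integrals of $1$, $y^{-1}\tanh y$ and $y\tanh y$ against one positive measure on $y=\beta|E-E'|/2$. Hence (\ref{FB}) follows from $y\coth y\le1+\min(y,y^2/3)$ and the Cauchy-Schwarz inequality.

\begin{lemma}\label{basic}
(a) For every sample, every $d\in\mathbb R^N$ and all $s,t$,
\[
\av{(d\cdot x(t)-d\cdot v)^2}\le\frac{\beta\Gamma|d|^2}{3N},\qquad
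\av{(R(s,t)-v\cdot v')^2}\le\frac{4\beta\Gamma}{3N}.
\]
(b) The quantity $B=\av{\|Q\|^2}-\av{q^2}=N^{-2}\sum_{i,j}\Var_D(\sigma^z_i\sigma^z_j)$ satisfies $\E B\le1.6\,T$. In particular,
\begin{equation}\label{v4}
\E\av{|v|^4}\le\E\av{q^2}+1.6\,T .
\end{equation}
\end{lemma}

\begin{proof}
For $A=d\cdot x$ we have $\mathcal C(A)\le4\Gamma|d|^2/N$, and the first average in (a) equals $\Var(A)-\Var_D(A)$. Apply (\ref{FB}). The second bound follows by applying the first to one replica at a time. For (b), Gaussian integration by parts gives $\frac12\beta N\,\E B=\E\av{\cE_g}\le0.8N$. Finally, $|v|^2=(Q,1)\le\|Q\|$.
\end{proof}

By part (a), the thermal variance $\bar D_N$ of $(v\cdot v')^2$ satisfies
\begin{equation}\label{DD}
\E|D_N-\bar D_N|\to0\qquad(T>0).
\end{equation}

\begin{lemma}\label{rank}
Let $v,v'$ be independent copies of a random vector in a Euclidean unit ball, and let $D=\Var[(v\cdot v')^2]$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\av{v\otimes v}$. Then, for all vectors $d_1,d_2$,
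\[
\Var[(d_1\cdot v)(d_2\cdot v)]\le|d_1|^2|d_2|^2\sqrt D,\qquad\sum_{j\ge2}\lambda_j^2\le(4D)^{1/4}.
\]
\end{lemma}

\begin{proof}
Put $M=v\otimes v$. The variable $(v\cdot v')^2=M\cdot M'$ is the orthogonal sum of a constant, two one-replica terms and $(M-\av M)\cdot(M'-\av M)$. The mean square of the last term is the squared Hilbert-Schmidt norm of the covariance of $M$. That covariance therefore has operator norm at most $\sqrt D$, which is the first claim. If $y_1,y_2$ are the components of $v$ along the first two eigenvectors, then
$\lambda_2^2\le\lambda_1\lambda_2=\Var(y_1y_2)-\operatorname{Cov}(y_1^2,y_2^2)\le2\sqrt D$.
Since $\sum_j\lambda_j\le1$, we have $\sum_{j\ge2}\lambda_j^2\le\lambda_2$.
\end{proof}

\section{Finite-temperature results}\label{sec:T}

\begin{theorem}\label{upper}
For all $N$, $T\ge0$ and $\Gamma\ge0$,
\[
\E D_N\le3.2\,T+5.1\sqrt{\Gamma/N},\qquad\E\av{q^2}\ge1-1.6\,T-\sqrt{3.2\,\Gamma}.
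\]
\end{theorem}

\begin{theorem}\label{lower}
For every $q_0\in(0,1]$ and $\Gamma_0<\infty$ there is $c>0$ with the following property. Suppose that
\begin{equation}\label{glass}
0<T\le1,\qquad0\le\Gamma\le\Gamma_0,\qquad\liminf_{N\to\infty}\E\av{q^2}\ge q_0 .
\end{equation}
Then the set of sizes $N$ for which $\PP(D_N\ge c)\ge cT$ has lower density at least $c$.
\end{theorem}

Under (\ref{glass}), the two theorems give the linear law
\begin{equation}\label{law}
c^3T\le\liminf_{M\to\infty}\frac1M\sum_{N\le M}\E D_N\le\limsup_{N\to\infty}\E D_N\le3.2\,T .
\end{equation}
There is no glass order for $T>1$ \cite{LRRS}. Every point of the glass phase with $T>0$ therefore satisfies (\ref{glass}) for some $q_0$ and $\Gamma_0$. For $\Gamma<0.3125$, Theorem~\ref{upper} supplies one $q_0$ for all small $T$.

The variance of $q^2$ in the disorder-averaged distribution is at least $\E D_N$. It follows that at no $T>0$ and $\Gamma\ge0$ can the distribution $P(|q|)$ converge to a point mass at a nonzero value.

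The proof of Theorem~\ref{lower} goes as follows. We first show that a replica symmetric expression with nonzero overlap exceeds $f$ by an amount independent of $T$. If the state stayed along one direction under a small change of the couplings, each added spin would contribute at least this expression. That cannot happen at almost all sizes, since the average contribution is $f$. At the other sizes there are macroscopically different states within a bounded free energy of each other. Two more spins then bring such states into resonance with probability at least of order $T$.

\subsection{Proof of Theorem \ref{upper}}

Let $T>0$. Fix the second replica, and regard $A=q^2=N^{-2}\sum_{i,j}s_i's_j'\sigma_i^z\sigma_j^z$ as an observable of the first. Convexity gives $\Var_D(A)\le B$, and $|\nabla_iA|\le4/N$ gives $\mathcal C(A)\le16\Gamma/N$. The variance under a product measure is at most the sum of the averaged conditional variances. By (\ref{FB}),
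\[
D_N\le2B+4\sqrt{\beta B\Gamma/N}.
\]
Similarly, $\mathcal C(\sigma_i^z\sigma_j^z)\le8\Gamma$ yields
\[
1-\av{q^2}=N^{-2}\sum_{i,j}\Var(\sigma_i^z\sigma_j^z)\le B+\sqrt{2\beta B\Gamma}.
\]
Average these bounds using Jensen's inequality and Lemma~\ref{basic}(b). The case $T=0$ follows by dominated convergence. \hfill$\square$

\subsection{The replica symmetric bound is never sharp at nonzero overlap}

For the rest of this section, $1\le\beta<\infty$ and $\Gamma\le\Gamma_0$. For a symmetric kernel $K$, a number $\rho\in[0,1]$ and a standard Gaussian $z$, define
\begin{align*}
\Psi_K(h)&=T\log\int\exp\Big[\beta h\bar\ep+\frac{\beta^2}2(\ep,K\ep)\Big]\nu(d\ep),\\
\Phi_Q(\rho,K)&=\frac\beta4\|Q-\rho\|^2-\frac\beta2(K,Q)+\E\Psi_K(\sqrt\rho\,z).
\end{align*}
The function $\Psi_K$ is even, convex and $1$-Lipschitz. Each constant path has $\nu$-mass at least $e^{-\beta(\Gamma_0+1)}$. Therefore, if $(K,1)\ge0$,
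\begin{equation}\label{psib}
|h|-\Gamma_0-1\le\Psi_K(h)\le|h|+\Psi_K(0).
\end{equation}

The next lemma uses Guerra's interpolation \cite{Guerra} for fractional moments \cite{Tal07}, with a Lagrange multiplier for $Q$ as in vector spin models \cite{Pan}. Related instability arguments appear in Refs.~\cite{Ton,AC,IFS,MW26a}. What we need in addition is that the gain is independent of $\beta$, $\Gamma$ and $Q$.

\begin{lemma}\label{RS}
There is a universal nondecreasing function $\kappa:[0,1]\to[0,1]$, positive on $(0,1]$, such that the following holds for all $\eta>0$ and $K_{\max}<\infty$. With $\E G$-probability tending to one,
\begin{equation}\label{regular}
\Phi_Q(\rho,K)\ge f+\kappa(\rho)-\eta\quad\text{for all }\rho\in[0,1]\text{ and }\|K\|\le K_{\max}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Interpolation.} Let $S$ be a deterministic set of configurations whose kernels $Q$ form a set of diameter at most $\delta_0$. Let $Z_t(S)$ be the partition function on $S$ with energy $\sqrt t\,\cE_g+\sqrt{(1-t)\rho}\sum_iz_i\bar\sigma_i$, where the $z_i$ are independent standard Gaussians. The covariances at $t=1$ and $t=0$ differ by $\frac N2(\|R-\rho\|^2-\rho^2)$. For $0<\gamma\le1$, integration by parts gives
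\[
\frac d{dt}\frac{\log\E Z_t(S)^{\gamma T}}{\gamma N}
=\frac\beta4\,\E'\big\langle\|Q-\rho\|^2-\rho^2-(1-\gamma T)(\|R-\rho\|^2-\rho^2)\big\rangle_t
\le\frac\beta4\sup_S\|Q-\rho\|^2-\frac{\gamma\rho^2}4,
\]
where $\E'$ is the disorder average tilted by $Z_t(S)^{\gamma T}$. At $t=0$, insert the factor $\exp\frac{\beta^2}2[\sum_i(\sigma_i,K\sigma_i)-N\inf_S(K,Q)]$, which is at least one on $S$, and drop the restriction to $S$. The integral then factorizes. By Jensen's inequality, every $Q$ occurring in $S$ satisfies
\begin{equation}\label{guerra}
\frac TN\E\log Z_1(S)\le\Phi_Q(\rho,K)+\frac1\gamma\log\E e^{\gamma(\phi-\E\phi)}-\frac{\gamma\rho^2}4+\beta(1+\|K\|)\delta_0,
\end{equation}
where $\phi(z)=\Psi_K(\sqrt\rho\,z)$.

\emph{The gain.} Assume first that $\E\Psi_K'(\sqrt\rho\,z)^2\le\rho$, so that $\E\phi'^2\le\rho^2$. Put $\alpha=\E z\phi'(z)$. Only even Hermite polynomials occur in $\phi$, so
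\[
\Var\phi\le\tfrac12\alpha^2+\tfrac14\E(\phi'-\alpha z)^2=\tfrac14\alpha^2+\tfrac14\E\phi'^2 .
\]
Let $\kappa_0(\rho)=\E(\rho|z|/2-1)_+^2\le\rho^2/4$. If $|\alpha|>\rho/2$, then $|\phi'|\le1$ implies $\alpha^2=\E\phi'^2-\E(\phi'-\alpha z)^2\le\rho^2-\kappa_0$. The bound $\alpha^2\le\rho^2-\kappa_0$ also holds if $|\alpha|\le\rho/2$. Thus $\Var\phi\le\rho^2/2-\kappa_0/4$.

Since $\phi$ is $1$-Lipschitz, Gaussian concentration gives $\log\E e^{\gamma(\phi-\E\phi)}\le\frac12\gamma^2\Var\phi+C_0\gamma^3$ with a universal $C_0\ge1$. Choose $\gamma=\kappa_0/(16C_0)$, or let $\gamma\to0$ if $\rho=0$. The two middle terms of (\ref{guerra}) then sum to at most $-\kappa(\rho)$, where $\kappa=\kappa_0^2/(256C_0)$.

To remove the assumption, increase $\rho$ while keeping the kernel $K+\rho$ fixed. Along this path,
\[
\frac{d\Phi_Q}{d\rho}=\frac\beta2\big[\rho-\E\Psi_K'(\sqrt\rho\,z)^2\big].
\]
So $\Phi_Q$ decreases until the assumption first holds, which happens at some $\rho\le1$. Since $\kappa$ is nondecreasing, in all cases
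\[
\frac TN\E\log Z_1(S)\le\Phi_Q(\rho,K)-\kappa(\rho)+\beta(2+\|K\|)\delta_0 .
\]

\emph{Compactness.} The mean number of flips of path $i$ is $\beta\Gamma\av{\sigma_i^x}\le\beta\Gamma$. Up to an arbitrarily small probability, we may thus assume at most $N\ell$ flips in total, with $\ell$ fixed. Averaging such paths over $j$ equal time intervals changes $Q$ by at most $2\sqrt{\ell/j}$. The possible kernels are therefore covered by finitely many cells of diameter $\delta_0$, independent of $N$. Take $\beta(2+K_{\max})\delta_0\le\eta/2$. A cell containing a configuration that violates (\ref{regular}) has $(T/N)\E\log Z_1(S)\le f-\eta/2$. Its Gibbs weight tends to zero by Gaussian concentration of $\log Z_1(S)$ and $\log Z_N$.
\end{proof}

\subsection{Adding spins and refreshing the couplings}

We compare two operations, in the spirit of the cavity scheme of Ref.~\cite{ASS} and of stochastic stability \cite{AiCo}.

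The first operation adds $n$ spins. Let $z_1,\dots,z_n$ be independent standard Gaussian vectors in $\mathbb R^N$, and put
\[
U=-\frac{n\cE_g}{2N},\qquad I(\sigma)=\prod_{j=1}^n\int e^{\beta(\ep,\,z_j\cdot x)}\nu(d\ep)\ge1 .
\]
In the system of $N+n$ spins, the first $N$ paths have weight $e^{\beta U}I$ relative to $G$, apart from three corrections. The couplings among the new spins are $O(N^{-1/2})$, the term $U$ has a remainder $O(\|J\|/N)$, and the $z_j$ are scaled by $1+O(1/N)$. Each correction changes Gibbs averages by $o(1)$ in $L^2$. Hence
\[
A_N:=T\,\E\log\frac{Z_{N+n}}{Z_N}=T\,\E\log\av{e^{\beta U}I}+o(1).
\]

The second operation replaces $g$ by $g_*=\sqrt{1-k/N}\,g+\sqrt{k/N}\,g'$, where $k\ge1$ is fixed and $g'$ is an independent copy of $g$. We write $G_*$ and $\av\cdot_*$ for the new Gibbs measure and its average. The energy changes by
\[
\Delta=\cE_{g_*}-\cE_g=Y-\frac{k\cE_g}{2N}+O(\|J\|/N),\qquad Y=\sqrt{k/2}\int_0^1x^{\mathsf T}g'x\,dt .
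\]
For large $N$,
\begin{equation}\label{refresh}
\E\log\av{e^{\beta\Delta}}=0,\qquad\E\av{Y^2}_*\le2k^2 .
\end{equation}
The first relation holds because $g_*$ has the law of $g$. For the second, write $g'=\sqrt{k/N}\,g_*+\sqrt{1-k/N}\,g''$ with $g''$ independent of $g_*$. Given $g_*$ and $\sigma$, the variable $Y$ is then $k\cE_{g_*}/N$ plus a centered Gaussian of variance at most $k/2$.

Both perturbations can be made static. Let $\Pi$ be an orthogonal projection depending only on $g$, and set
\begin{gather*}
w=\Pi v,\qquad\rho=|w|^2,\qquad K=Q-\rho,\qquad\delta_N=\E\av{(v\cdot v'-w\cdot w')^2},\\
\hat I=\exp\Big[\beta\sum_{j=1}^n\Psi_K(z_j\cdot w)\Big],\qquad
\hat Y=\sqrt{k/2}\,w^{\mathsf T}g'w+\frac{k\beta}4(\|Q\|^2-\rho^2).
\end{gather*}
Note that $(K,1)=|v|^2-\rho\ge0$, and that $\delta_N=0$ when $\Pi$ is the identity.

\begin{lemma}\label{replace}
Let $(F,\hat F)$ be $(I,\hat I)$ or $(e^{\beta Y},e^{\beta\hat Y})$. Let $\varphi(\sigma)$ be independent of the $z_j$ in the first case and of $g'$ in the second, with $|\varphi|\le e^{C(1+\|J\|)}$. Then
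\[
\E\av{\varphi\,(F-\hat F)}^2\le C'\sqrt{\delta_N}+o(1),
\]
where $C'$ depends only on $C,k,n$ and an upper bound for $\beta$.
\end{lemma}

\begin{proof}
For fixed $\sigma,\ep_1,\dots,\ep_n$, the integrands of $I$ and $\hat I$ are exponentials of Gaussians with the same mean $\exp\frac{\beta^2}2\sum_j(\ep_j,Q\ep_j)$. Expand the square and average over the $z_j$. Apart from these bounded means and the weights $\varphi$, the result is $e^{\beta^2c_1}-e^{\beta^2c_2}-e^{\beta^2c_3}+e^{\beta^2c_4}$. Here $c_i=\sum_j(\ep_j,R_i\ep_j')$, and the four kernels $R_i$ are
\[
x(s)\cdot x'(t),\qquad x(s)\cdot w',\qquad w\cdot x'(t),\qquad w\cdot w' .
\]
By Lemma~\ref{basic}(a) and $v\cdot w'=w\cdot w'$, these kernels differ by at most $\sqrt{\delta_N}+o(1)$ in root mean square. The Cauchy-Schwarz inequality finishes this case. The second case is the same, with common mean $\exp(k\beta^2\|Q\|^2/4)$ and $c_i=k\|R_i\|^2/2$.
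\end{proof}

All partition sums to which we apply the lemma have reciprocals bounded in $L^2$, by Jensen's inequality. Since $|\log y-\log y'|\le|y-y'|(1/y+1/y')$, a replacement under $\E\log$ costs at most $C'\delta_N^{1/4}+o(1)$, with a new constant $C'$ of the same kind.

We also need a priori bounds. Let $\cE^+$ and $\av\cdot_+$ refer to the system of $N+n$ spins, and let $g$ be the corresponding block of its Gaussian matrix. Jensen's inequality and the permutation symmetry of the spins give
\[
A_N\le\E\av{\cE^+-\cE_g}_+=\Big[\frac{3n}{2N}+O(N^{-2})\Big]\E\av{\cE^+}_+\le1.2\,n+o(1).
\]
Moreover, $I\ge1$ and $|U|\le n\|J\|/4$. Thus, for every fixed $n$ and large $N$,
\begin{equation}\label{apriori}
A_N\ge-n,\qquad T\,\E\log\av{\hat I}\le2n\quad\text{when $\Pi$ is the identity}.
\end{equation}

\subsection{A confined state gains too much from added spins}

Let $\omega_k$ be the $1$-Wasserstein distance between the standard Gaussian law and the empirical law of $k$ independent samples from it. Given $0<\eta<1/4$, fix an integer $k\ge4/\eta^2$ with $\E\omega_k\le\eta$, and put $n=k+\lceil2\eta k\rceil\le2k$.

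\begin{lemma}\label{cavity}
Let $\mathbf e$ be a unit vector depending only on $g$, and let $\Pi$ be the identity or $\mathbf e\otimes\mathbf e$. Write $w=a\mathbf e+u$ with $u\perp\mathbf e$, and put $\pi_N=\E G_*(|u|>\eta)$. Then
\[
A_N\ge nf+k\big[\E\av{\kappa(\rho)}_*-C\sqrt\eta-C\sqrt{\pi_N}\big]-C'\delta_N^{1/4}-o(1).
\]
Here $C$ depends only on $\Gamma_0$, and $C'$ only on $\Gamma_0$, $k$ and an upper bound for $\beta$.
\end{lemma}

\begin{proof}
Let $V$ be the set of configurations that have $|u|\le\eta$ and satisfy (\ref{regular}), with $K_{\max}$ chosen below. By Lemma~\ref{RS}, $\E G_*(V^c)\le\pi_N+o(1)$. In the formula for $A_N$, we use $I\ge1$ on $V^c$ and replace $I$ by $\hat I$ on $V$. With $m_j=\bar\ep_j$ and $\xi_j=z_j\cdot\mathbf e$,
\[
\hat I=\int e^{\beta X}\exp\Big[\beta a\sum_j\xi_jm_j+\frac{\beta^2}2\sum_j(\ep_j,K\ep_j)\Big]\nu^{\otimes n}(d\ep),
\qquad X=\sum_jm_j\,z_j\cdot u .
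\]
The process $X$ is independent of $\xi$, because $u\perp\mathbf e$. We condition on $g$ and $\xi$.

\emph{Step 1: restricting the new paths.} Fix $\sigma\in V$. Freeze the last $n-k$ paths at $+1$. For $\lambda\ge0$, let $P_\lambda$ be the product law of the first $k$ paths with the weights that define $\Psi_{K+\lambda}(a\xi_j)$. Choose the least $\lambda\ge0$ for which $\sum_{j\le k}m_j^2$ has mean at least $k\rho-\sqrt k$.

As $\lambda\to\infty$, the mean of $m_j^2$ tends to one uniformly in the field and in $\|K\|\le2$. This follows by comparing each path with the constant path that has the sign of the field. Hence $\lambda\le\lambda_{\max}(\beta,\Gamma_0,k)$, and we take $K_{\max}=2+\lambda_{\max}$.

Keep only the paths for which $\sum_{j\le k}m_j^2$ is within $\sqrt k$ of its mean. They have $P_\lambda$-probability at least $3/4$, by Chebyshev's inequality. For these paths,
\begin{equation}\label{mnorm}
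\lambda\sum_{j\le k}m_j^2\le\lambda k\rho,\qquad|m|^2\ge k\rho-2\sqrt k+n-k\ge(1+\eta)k\rho .
\end{equation}
Let $W(\sigma)$ be their total weight in $\hat I$, omitting the factor $e^{\beta X}$. Then
\[
T\log W\ge\sum_{j\le k}\Psi_{K+\lambda}(a\xi_j)-\frac{k\beta\lambda\rho}2-1-\sum_{j>k}(\Gamma_0+1+|\xi_j|).
\]
Since $\big||a|-\sqrt\rho\,\big|\le\eta$, the first sum is at least $k[\E\Psi_{K+\lambda}(\sqrt\rho\,z)-\eta-\omega_k]$. From the definition of $\Phi_Q$,
\[
\E\Psi_{K+\lambda}(\sqrt\rho\,z)-\frac{\beta\lambda|v|^2}2=\Phi_Q(\rho,K+\lambda)+\frac\beta4(\|Q\|^2-\rho^2).
\]
Using $\rho\le|v|^2$ and (\ref{regular}), we obtain
\begin{equation}\label{W}
T\log W\ge k\Big[f+\kappa(\rho)+\frac\beta4(\|Q\|^2-\rho^2)\Big]-r(\xi),
\end{equation}
where $r(\xi)\ge0$ does not depend on $\sigma$ and $\E r\le C\eta k$.

\emph{Step 2: Gaussian comparison.} For any finite measure, $\E\log\int e^{\beta X}$ is nondecreasing in the mean square increments of the centered Gaussian process $X$. Indeed, along the usual interpolation between two processes, its derivative is $\beta^2/4$ times the two-replica average of the difference of their mean square increments. We add auxiliary terms, as in Gordon's comparison method \cite{Gordon}, and compare
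\[
X'=X+\sqrt\eta\,\zeta\cdot m+\sqrt k\,(\zeta'a+\zeta''\rho/2)\qquad\text{with}\qquad\sqrt{k/2}\,w^{\mathsf T}g'w .
\]
Here $\zeta\in\mathbb R^n$ and $\zeta',\zeta''\in\mathbb R$ are independent standard Gaussians. In this step only, we set $m,u,a,w,\rho$ equal to zero on $V^c$. The second bound in (\ref{mnorm}) and $|u|\le\eta$ then hold everywhere.

From $m\otimes(u-u')=m\otimes u-m'\otimes u'-(m-m')\otimes u'$, the same identity with the two points exchanged, and the Cauchy-Schwarz inequality,
\[
\max(|m|^2,|m'|^2)\,|u-u'|^2\le(1+\eta)\big[|m\otimes u-m'\otimes u'|^2+\eta|m-m'|^2\big].
\]
We also have the identity
\begin{equation}\label{tensor}
2|w\otimes w-w'\otimes w'|^2=|w+w'|^2|w-w'|^2+(|w|^2-|w'|^2)^2 .
\end{equation}
These two relations and (\ref{mnorm}) give
\begin{align*}
\frac k2|w\otimes w-w'\otimes w'|^2&\le k\max(\rho,\rho')|u-u'|^2+k(a-a')^2+\frac k4(\rho-\rho')^2\\
&\le|m\otimes u-m'\otimes u'|^2+\eta|m-m'|^2+k(a-a')^2+\frac k4(\rho-\rho')^2 .
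\end{align*}
Thus $X'$ has the larger increments. The expected supremum of $X'-X$ is at most $\sqrt\eta\,n+2\sqrt k$. We may therefore replace $X$ by $\sqrt{k/2}\,w^{\mathsf T}g'w$ at a cost $Ck\sqrt\eta$, for any $\beta$.

The new process does not involve the added paths, so we integrate them out using (\ref{W}). This produces $\hat Y$, which we replace by $Y$ using Lemma~\ref{replace}:
\[
A_N\ge T\,\E\log\big\langle e^{\beta[U+\one_V(Y+kf+k\kappa(\rho))]}\big\rangle-Ck\sqrt\eta-C'\delta_N^{1/4}-o(1).
\]

\emph{Step 3: stationarity.} We have $|U+Y-\Delta|\le[(n-k)/4+o(1)]\|J\|$. Change the measure from $G$ to $G_*$, and use the first relation in (\ref{refresh}) and Jensen's inequality. The first term on the right is then at least
\[
\E\big\langle k\one_V(f+\kappa(\rho))-\one_{V^c}Y\big\rangle_*-(n-k)-o(1).
\]
The second relation in (\ref{refresh}) gives $\E\av{\one_{V^c}|Y|}_*\le k\sqrt{2\pi_N}+o(1)$. Since $f,\kappa\in[0,1]$ and $n-k\le3\eta k$, the lemma follows.
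\end{proof}

\subsection{Two added spins expose competing states}

Given $b\in(0,1)$ and $C_1>0$, call a point $y$ of the unit ball \emph{heavy} if $G(|v-y|\le b/4)\ge e^{-\beta C_1}$. Write $|v_1\wedge v_2|^2=|v_1|^2|v_2|^2-(v_1\cdot v_2)^2$.

\begin{lemma}\label{open}
There is $c_2=c_2(b,C_1,\Gamma_0)>0$ such that the following holds for large $N$. Let $v_1,v_2$ be random points, determined by $g$ and auxiliary randomness. Suppose that, with probability at least $b^2$, both are heavy and $|v_1\wedge v_2|\ge b$. Then $\PP(D_{N+2}\ge c_2)\ge c_2T$.
\end{lemma}

\begin{proof}
Add two spins whose vectors $z_1,z_2$ are independent of $(g,v_1,v_2)$, and take $\Pi$ to be the identity. Let $P$ be a plane containing $v_1,v_2$, and write $z_j=p_j+z_j^\perp$ with $p_j\in P$. We study the probability measure $\hat G$ proportional to $e^{\beta U}\hat I\,G$. By (\ref{psib}),
\begin{equation}\label{Xi}
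\Big|U+T\log\hat I-|p_1\cdot v|-|p_2\cdot v|\Big|\le\Xi:=|U|+\sum_{j=1,2}\big(|z_j^\perp\cdot v|+\Psi_K(0)+2\Gamma_0+2\big).
\end{equation}
The nonnegative function $\Xi$ does not depend on $p_1,p_2$.

\emph{Step 1: controlling $\Xi$.} Apply (\ref{apriori}) with an arbitrary number $n'$ of added spins. The sum $\sum_{j\le n'}\Psi_K(z_j\cdot v)$ is at least $n'\Psi_K(0)$. It is also at least $\sqrt{n'}\,|z\cdot v|-n'(\Gamma_0+1)$, where $z=\sum_jz_j/\sqrt{n'}$ is standard Gaussian. H\"older's inequality and $|z_j^\perp\cdot v|\le|z_j\cdot v|+|p_j|$ therefore show that, for each $r\ge1$ and large $N$, the quantity $T\,\E\log\av{e^{\beta r\Xi}}$ is bounded in terms of $r$ and $\Gamma_0$.

Put $\tau_0=b/800$ and $r=80/(b\tau_0)$. By Markov's inequality there is $C_2=C_2(b,\Gamma_0)$ such that, with probability at least $b^2/2$, the event in the hypothesis holds together with $T\log\av{e^{\beta r\Xi}}\le C_2$. Fix such $g,v_1,v_2,z_1^\perp,z_2^\perp$. The vectors $p_1,p_2$ remain independent standard Gaussians in $P$.

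\emph{Step 2: choosing two directions.} For $\ell\in P$ let $S(\ell)=T\log\av{e^{\beta\ell\cdot v}}$. This function is even, convex and $1$-Lipschitz, with $S(0)=0$. Since $\max_j|\ell\cdot v_j|\ge b|\ell|/2$, heaviness gives $S(\ell)\ge b|\ell|/4-C_1$. For $\Lambda\ge C_1$, the symmetric convex body $\{S\le\Lambda\}$ thus lies in the disc of radius $8\Lambda/b$.

Set $L=10\Lambda/b$ and $\theta=1+(L+C_2)/r$. Since $L/r=\tau_0\Lambda/8$, we can fix $\Lambda\ge C_1$, depending only on $b,C_1,\Gamma_0$, so that $\theta\le\tau_0\Lambda/4$ and $\tau_0\Lambda\ge100$. For $|\ell|\le L$,
\begin{equation}\label{theta}
\big|T\log\av{e^{\beta(|\ell\cdot v|\pm\Xi)}}-S(\ell)\big|\le\theta .
\end{equation}
To see this, note that $T\log\av{e^{\beta|\ell\cdot v|}}$ lies between $S(\ell)$ and $S(\ell)+1$. The measure tilted by $e^{\beta|\ell\cdot v|}$ has density at most $e^{\beta L}$. By H\"older's inequality its average of $e^{\beta\Xi}$ is at most $e^{\beta(L+C_2)/r}$. Its average of $e^{-\beta\Xi}$ is at least the reciprocal of this.

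We now use John's theorem \cite{Ball}. In linear coordinates where the largest ellipse inscribed in $\{S\le\Lambda\}$ is the unit disc, there are contact points $\ell_i$ and weights $\alpha_i>0$ with $\sum_i\alpha_i\ell_i\otimes\ell_i$ equal to the identity. The weights sum to $2$, so two contact points satisfy $|\ell_1\cdot\ell_2|\le1/\sqrt2$. The points $(\ell_1\pm\ell_2)/2$ then lie in $0.93$ times the body. Returning to the original coordinates and using convexity,
\[
S(\ell_1)=S(\ell_2)=\Lambda,\qquad S\big((\ell_1\pm\ell_2)/2\big)\le0.93\,\Lambda .
\]

\emph{Step 3: producing a resonance.} For $|\tau|\le\tau_0$ and $d_1,d_2$ in the unit disc of $P$, consider
\[
\ell_+=(1+\tau)\ell_1+d_1,\qquad\ell_-=\ell_2+d_2,\qquad p_{1,2}=(\ell_+\pm\ell_-)/2 .
\]
All these vectors have length at most $L$, and $S(p_j)\le0.94\,\Lambda$. Let $\Omega_0$ be the event $\min_j|p_j\cdot v|<1$. Split its complement into $\Omega_+$ and $\Omega_-$ according to the sign of $(p_1\cdot v)(p_2\cdot v)$. The sum $|p_1\cdot v|+|p_2\cdot v|=\max_\pm|\ell_\pm\cdot v|$ equals $|\ell_\pm\cdot v|$ on $\Omega_\pm$, and it is at most $1+\max_j|p_j\cdot v|$ on $\Omega_0$. By (\ref{Xi}) and (\ref{theta}),
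\[
\hat G(\Omega_0)\le e^{-\beta(0.06\Lambda-2\theta-3)}\le0.1,\qquad
\hat G(\Omega_\mp)\le e^{-\beta[S(\ell_\pm)-S(\ell_\mp)-2\theta]} .
\]
At $\tau=\pm\tau_0$, convexity gives $S(\ell_\pm)-S(\ell_\mp)\ge\tau_0\Lambda-2$, and hence $\hat G(\Omega_\pm)\ge0.8$.

Let $\chi$ be $(p_1\cdot v)(p_2\cdot v)$ clipped to $[-1,1]$. Its $\hat G$-mean is at most $-0.6$ at $\tau=-\tau_0$ and at least $0.6$ at $\tau=\tau_0$. This mean is $3\beta L^2$-Lipschitz in $\tau$, because $|\Psi_K'|\le1$. It therefore lies in $[-1/2,1/2]$ for a set of $\tau$ of length at least $T/(3L^2)$. For these $\tau$, since $|\chi|=1$ outside $\Omega_0$,
\begin{equation}\label{res}
\Var_{\hat G}[(p_1\cdot v)(p_2\cdot v)]\ge\Var_{\hat G}\chi\ge\tfrac12 .
\end{equation}
By Fubini's theorem there is one $\tau$ for which (\ref{res}) holds on a set of $(d_1,d_2)$ of volume at least $T/(3L^2)$. The map from $(d_1,d_2)$ to $(p_1,p_2)$ has Jacobian $1/4$, and the Gaussian density on its range is at least $e^{-L^2}/(2\pi)^2$. So (\ref{res}) holds, with $|p_1|,|p_2|\le L$, with total probability at least $c_3T$. Here $c_3>0$ depends only on $b,C_1,\Gamma_0$.

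Finally, apply Lemma~\ref{replace} with $\varphi$ equal to $e^{\beta U}$ times a monomial of degree at most four in the two $P$-coordinates of $v$. It shows that these moments under $\hat G$ and in the true system of $N+2$ spins differ by $o(1)$ in probability. Lemma~\ref{rank} and (\ref{DD}) now give $\PP(D_{N+2}\ge L^{-8}/20)\ge c_3T-o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}\label{sec:proof}

Put $c_1=q_0\,\kappa(q_0/4)/16$. Choose $\eta\in(0,1/4)$ with $2C\sqrt\eta\le c_1$, where $C$ is the constant of Lemma~\ref{cavity}. This fixes $k$ and $n$. If $\E\av\rho_*\ge q_0/2$, then $\rho\ge q_0/4$ with probability at least $q_0/4$, and so $\E\av{\kappa(\rho)}_*\ge4c_1$.

Call $N$ \emph{good} if $A_N<n(f+c_1)$. Telescoping gives $\sum_{N\le M}A_N=nfM+o(M)$, and $A_N\ge-n$ for large $N$. The good sizes therefore have lower density at least $c_1/3$. For large good $N$, Lemma~\ref{cavity} shows that the three conditions
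\begin{equation}\label{three}
\E\av\rho_*\ge q_0/2,\qquad\pi_N\le\eta,\qquad C'\delta_N^{1/4}\le c_1
\end{equation}
cannot all hold. We use this in two ways.

\emph{Low temperature.} Let $\Pi$ be the identity, and let $\mathbf e$ be a top eigenvector of $\Sigma=\E_{g'}\av{v\otimes v}_*$, with eigenvalue $\lambda_1$. Then $\delta_N=0$ and $\E\av\rho_*\ge\E\av{(v\cdot v')^2}\ge q_0-o(1)$. Hence $\pi_N>\eta$, and $\E(\tr\Sigma-\lambda_1)=\E\av{|u|^2}_*\ge\eta^3$.

Refresh $g$ twice, independently, and sample $v_1$ and $v_2$ from the two resulting Gibbs measures. Then
\begin{equation}\label{wedge}
\E|v_1\wedge v_2|^2=\E\big[(\tr\Sigma)^2-\tr\Sigma^2\big]\ge\E(\tr\Sigma-\lambda_1)^2\ge\eta^6 .
\end{equation}
With $b=\eta^3/2$, it follows that $|v_1\wedge v_2|\ge b$ with probability at least $2b^2$.

We claim that each $v_j$ is heavy with probability at least $1-b^2/2$, provided $\beta\ge\beta_0$. Here $\beta_0$ and $C_1$ will depend only on $b$ and $k$. By (\ref{tensor}), (\ref{v4}) and Lemma~\ref{basic}(a), for large $N$,
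\[
\E\av{\min_\pm|v\pm v'|^4}_*\le4\,\E\av{|v|^4-(v\cdot v')^2}_*\le7T .
\]
Both $\E\av{\Delta^2}$ and, by (\ref{refresh}), $\E\av{\Delta^2}_*$ are at most a universal multiple of $k^2$. Let $\Omega$ be the event $\min_\pm|v\pm v_1|\le b/4$. For $\beta_0$ and $C_3$ large enough, Markov's inequality shows that with probability at least $1-b^2/2$,
\[
G_*(\Omega)\ge\tfrac34,\qquad G_*(\Delta\le C_3)\ge\tfrac34,\qquad\av\Delta\ge-C_3 .
\]
In that case $G(\Omega)=\av{e^{\beta\Delta}}\av{\one_\Omega e^{-\beta\Delta}}_*\ge\frac12e^{-2\beta C_3}$. By spin-flip symmetry, $v_1$ is heavy with $C_1=2C_3+2$. The same applies to $v_2$, which proves the claim. Lemma~\ref{open} now gives $\PP(D_{N+2}\ge c_2)\ge c_2T$ for all large good $N$.

\emph{The range $1\le\beta\le\beta_0$.} Let $\mathbf e$ be a top eigenvector of $\av{v\otimes v}$, and let $\Pi=\mathbf e\otimes\mathbf e$. Then $\pi_N=0$ and $\delta_N=\E\sum_{j\ge2}\lambda_j^2$, in the notation of Lemma~\ref{rank}. The density $dG_*/dG\le e^{\beta\Delta}\av{e^{-\beta\Delta}}$ has moments bounded in terms of $\beta_0$ and $k$. By the Cauchy-Schwarz inequality,
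\[
\E\av\rho_*\ge\E\av{(w\cdot w')^2}_*\ge\E\av{(v\cdot v')^2}_*-C(\beta_0,k)\sqrt{\delta_N}\ge q_0-C(\beta_0,k)\sqrt{\delta_N}-o(1).
\]
So there is $\delta=\delta(q_0,\Gamma_0)>0$ such that $\delta_N\le\delta$ would imply all of (\ref{three}). Consequently $\delta_N>\delta$ for large good $N$, and $\sum_{j\ge2}\lambda_j^2\ge\delta/2$ with probability at least $\delta/2$. On this event $\bar D_N\ge\delta^4/64$, by Lemma~\ref{rank}. By (\ref{DD}),
\[
\PP(D_N\ge\delta^4/128)\ge\delta/4\ge\delta T/4 .
\]
All the constants in the two conclusions depend only on $q_0$ and $\Gamma_0$. This proves the theorem. \hfill$\square$

\section{Zero-temperature results}\label{sec:0}

Theorem~\ref{upper} holds at every finite $N$. It therefore applies when $T\to0$ is taken first, which is the order of limits in exact diagonalization.

\begin{theorem}\label{ground}
Let $T=0$ and $\Gamma\ge0$, and put $q_J=\av{q^2}^{1/2}$. Then
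\[
\E\av{(|q|-q_J)^4}\le5.1\sqrt{\Gamma/N},\qquad\E q_J^2\ge1-\sqrt{3.2\,\Gamma}.
\]
Moreover, there are sample-dependent numbers $m_1,\dots,m_N\in[-1,1]$ such that
\[
\frac1{N^2}\sum_{i,j}\E\big(\av{\sigma_i^z\sigma_j^z}-m_im_j\big)^2\le2.2\,(\Gamma/N)^{1/8}.
\]
\end{theorem}

\begin{proof}
The first two bounds follow from Theorem~\ref{upper} and $(|q|-q_J)^2\le|q^2-q_J^2|$. For the third, apply Lemma~\ref{rank} to the vector $(s_i/\sqrt N)_i$. Its second-moment matrix is $\av{\sigma_i^z\sigma_j^z}/N$. If $\mathbf e$ is a top unit eigenvector, put $m=\sqrt{N\lambda_1}\,\mathbf e$. Then $m_i^2\le\av{\sigma_i^z\sigma_i^z}=1$, and the left side equals $\E\sum_{j\ge2}\lambda_j^2\le(4\,\E D_N)^{1/4}$.
\end{proof}

The ground-state overlap distribution of a large sample thus consists of two symmetric peaks at $\pm q_J$. Its two-point correlations are those of a single pair of states with magnetizations $\pm m_i$. The mean of $q_J^2$ stays positive for $\Gamma<0.3125$. This range includes the value $\Gamma=0.3$ diagonalized in Ref.~\cite{MRC}.

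\section{Response to a small change of the couplings}\label{sec:chaos}

The narrowing of the overlap distribution as $T\to0$ might suggest that tunneling has merged the valleys. The next result shows that distinct states keep competing, with a strength that does not vanish with $T$.

\begin{theorem}\label{chaos}
For every $q_0$ and $\Gamma_0$ there are $k<\infty$ and $c,T_0>0$ with the following property. Assume (\ref{glass}) and $T\le T_0$. Consider two samples whose Gaussian couplings have correlation $1-k/N$ on each bond, with Gibbs averages $\av\cdot_1$ and $\av\cdot_2$. For a set of sizes of lower density at least $c$,
\[
\frac1{N^2}\sum_{i,j}\E\big(\av{\sigma_i^z\sigma_j^z}_1-\av{\sigma_i^z\sigma_j^z}_2\big)^2\ge c .
\]
\end{theorem}

\begin{proof}
The two refreshed samples of Sec.~\ref{sec:proof} have this joint law. By Lemma~\ref{basic}(a), applied in each sample, the left side equals $2\,\E\av{q^2}-2\,\E\tr\Sigma^2+o(1)$. For large good $N$, Eqs.~(\ref{wedge}) and (\ref{v4}) give
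\[
\E\tr\Sigma^2\le\E(\tr\Sigma)^2-\eta^6\le\E\av{|v|^4}-\eta^6\le\E\av{q^2}+1.6\,T-\eta^6 .
\]
Take $T_0=\eta^6/4$ and $c=\min(\eta^6,c_1/3)$.
\end{proof}

\section{Summary and Discussions}

We have shown that the thermal variance of the squared overlap is of order $T$ in the glass phase of the quantum SK model, in the sense of Eq.~(\ref{law}), and that it vanishes in the ground state as $N\to\infty$. The single peak proposed in Refs.~\cite{RCC,MRC} is therefore correct, sample by sample, at $T=0$. It does not extend to any positive temperature in the glass phase. This agrees with the Landau theory of Ref.~\cite{RSY}, and it requires no proximity to the quantum critical point.

The theorems also describe where the variance comes from. For the sizes in Theorem~\ref{lower}, the fraction of samples with $D_N\ge c$ is at least $cT$. By Theorem~\ref{upper} and Markov's inequality, it is at most $3.2\,T/c+o(1)$. Macroscopically broad distributions thus occur in a fraction of order $T$ of the samples. This may help to explain why simulations at low temperature see a narrow peak. Theorem~\ref{chaos} offers a test whose signal does not fade as $T\to0$.

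Several questions remain open. Our lower bounds hold for a set of sizes of positive density, which excludes convergence to one peak, but we have not proved them for every large $N$. The constant $c$ is very small, and we do not claim that the term $\sqrt{\Gamma/N}$ is optimal. We have not shown that the tail of the distribution reaches $q=0$, or that $q_J$ becomes independent of the sample. Finally, our results concern equilibrium and give no bound on annealing times.

\end{document}
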